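\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm,natbib,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\PP}[1]{\mathbb{P}\left\{{#1}\right\}}
\newcommand{\One}[1]{{\mathbbm{1}}\left\{{#1}\right\}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\Cf}{\widetilde{C}_n}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\muh}{\widehat{\mu}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Bin}{\mathrm{Binomial}}

\title{The sample cost of training-conditional coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
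Full conformal prediction uses every observation for both fitting and calibration, but its coverage guarantee is only marginal. Split conformal prediction has a training-conditional guarantee, and pays for it with a holdout set. We show that no method can avoid this cost. Suppose we require, for every distribution, miscoverage at most $\alpha+\eps$ with probability $1-\delta$ over the training data, and expected length no larger than that of full conformal prediction on $n$ observations. For small $\eps$ and $\delta\leq\eps$, the worst-case number of additional observations needed is of order $\alpha\log(1/\delta)/\eps^2$, however large $n$ is. This is the size of the holdout set in split conformal prediction. In particular, a training-conditional guarantee at the root-$n$ rate costs a constant fraction of the sample. In an asymptotic range that includes this rate, we also find the exact leading constant, which is again that of the holdout set. The lower bounds apply to arbitrary procedures. The upper bound is attained by running full conformal on a fresh random subsample for each test point, with no stability assumption and no factor of two in the miscoverage level.
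\end{abstract}

\section{Introduction}\label{sec:intro}

Let $Z_i=(X_i,Y_i)\in\Xcal\times\Ycal$ be i.i.d.\ draws from an unknown distribution $P$, where $\Ycal\subseteq\R$, and write $\Dcal_N=(Z_1,\dots,Z_N)$. A predictive inference method uses $\Dcal_N$ to construct a set $\Ch(x)\subseteq\Ycal$ for each $x\in\Xcal$. Once trained, its performance on a new point $(X,Y)\sim P$ is described by its miscoverage rate and its average length,
\[\alpha_P(\Ch)=\PP{Y\notin\Ch(X)\mid\Dcal_N},\qquad \ell_P(\Ch)=\E\big[\mathrm{Leb}(\Ch(X))\mid\Dcal_N\big].\]
Both are functions of the training data. The usual marginal guarantee is that $\E[\alpha_P(\Ch)]\leq\alpha$ for every $P$. An analyst with a single data set would prefer a {\em training-conditional} guarantee,
\begin{equation}\label{eqn:valid}
\PP{\alpha_P(\Ch)>\beta}\leq\delta\quad\textnormal{for every $P$},
\end{equation}
where $\beta=\alpha+\eps$ is close to $\alpha$. We call a method satisfying~\eqref{eqn:valid} {\em $(\beta,\delta)$-valid}.

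Split conformal prediction is $(\alpha+\eps,\delta)$-valid if it withholds on the order of $\alpha\log(1/\delta)/\eps^2$ points from model fitting \citep{vovk2012conditional}. Full conformal prediction and the jackknife+ were designed to avoid this loss of data, but \citet{bian2023training} showed that neither has a useful guarantee of the form~\eqref{eqn:valid}. Their result leaves a more basic question unanswered. Is the failure particular to these two constructions, so that a better method could be as efficient as full conformal and still satisfy~\eqref{eqn:valid}? Or does training-conditional coverage itself consume data?

We show that it does, and we determine how much. We give a competing method $m$ more observations than full conformal, and ask it to be $(\alpha+\eps,\delta)$-valid with sets that are no longer on average. In the worst case, the required $m$ is of the order of the split conformal holdout set. The competitor may reuse its $n+m$ points in any way it likes, and $n$ may be arbitrarily large compared with $m$. Even so, access to the first $n$ points reduces the cost by at most a constant factor. We also show that a simple randomization of full conformal achieves this cost for every symmetric regression algorithm.

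\section{Background}

Throughout, $\KL$ denotes Kullback--Leibler divergence, and
\[\kl(\alpha\|\beta)=\alpha\log\frac\alpha\beta+(1-\alpha)\log\frac{1-\alpha}{1-\beta}=\int_\alpha^\beta\frac{t-\alpha}{t(1-t)}\,\mathsf{d}t\]
is its value for two Bernoulli distributions. We abbreviate $\kappa=\kl(\alpha\|\alpha+\eps)$. The integral formula gives
\begin{equation}\label{eqn:kappa}
\frac{\eps^2}{4\alpha}\leq\kappa\leq\frac{\eps^2}{\alpha}\qquad\textnormal{for $0<\eps\leq\alpha\leq1/4$}.
\end{equation}
All spaces are standard Borel and all maps are measurable.

\subsection{Distribution-free methods}

\subsubsection{Conformal prediction}
Let $\alg$ be an algorithm mapping data sets to fitted functions $\muh$, and let $r(y,u)$ measure the error of predicting $u$ when the response is $y$, for instance $r(y,u)=|y-u|$. Split conformal prediction fits $\muh$ on $n$ points and calibrates a threshold for $r(Y,\muh(X))$ on $m$ others.

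Full conformal prediction \citep{vovk2005algorithmic} needs only the $n$ points, but requires $\alg$ to be symmetric in its inputs. For a candidate point $(x,y)$, it fits $\muh$ to $Z_1,\dots,Z_n,(x,y)$ and computes all $n+1$ residuals. At nominal level $\alpha$, it places $y$ in $\Cf(x)$ if $r(y,\muh(x))$ is at most the $\lceil(1-\alpha)(n+1)\rceil$-th smallest of these residuals. It satisfies
\begin{equation}\label{eqn:exch}
\PP{Y_{n+1}\notin\Cf(X_{n+1})}\leq\alpha\quad\textnormal{whenever $Z_1,\dots,Z_{n+1}$ are exchangeable}.
\end{equation}
If the residuals are almost surely distinct, the probability in~\eqref{eqn:exch} is also at least $\alpha-\frac1{n+1}$ \citep{lei2018distribution}. The jackknife+ satisfies~\eqref{eqn:exch} with $2\alpha$ in place of $\alpha$ \citep{barber2021predictive}.

\subsubsection{A note on randomized methods}
We allow a method $\Ch$ to use two kinds of randomness. A seed drawn once, during training, is treated as part of the training data, so $\alpha_P(\Ch)$ and $\ell_P(\Ch)$ condition on it. Randomness drawn afresh for each test point is averaged over, along with the test point. With this convention, $\alpha_P(\Ch)$ is always the long-run fraction of future responses that the deployed method misses. Our lower bounds hold for methods that use both kinds.

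\subsection{Earlier work on training-conditional validity}

\paragraph{Guarantees for particular methods}
The binomial bound of \citet{vovk2012conditional}, combined with Chernoff's inequality, shows that split conformal with $m$ calibration points satisfies
\begin{equation}\label{eqn:split}
\PP{\alpha_P(\Ch)>\alpha+\eps}\leq e^{-m\kappa}.
\end{equation}
\citet{bian2023training} prove a guarantee near level $2\alpha$ for CV+ with large folds. They also construct algorithms for which full conformal and the jackknife+ have miscoverage close to one with probability close to $\alpha$. Under algorithmic stability assumptions, these two methods do have training-conditional guarantees \citep{liang2025algorithmic,amann2023uncertainty,amann2025conditional}. Rolling conformal prediction \citep{cheng2026rolling} combines models fitted to all initial segments of the data and has an assumption-free guarantee near level $2\alpha$. \citet{das2026optimal} study the best choice of the split within split conformal prediction.

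The closest precursor of our upper bound is in learning theory. \citet{adenali2023optimal} convert a leave-one-out error bound into a high-probability bound by averaging predictors trained on between a quarter and all of the sample. Their bound multiplies the error level by a constant, while ours must preserve the level $\alpha$.

\paragraph{Impossibility results}
\citet{gastpar2024algorithms} exhibit algorithms whose risk cannot be estimated from the training set. \citet{nachum2026minimax} prove lower bounds on the error of $K$-fold cross-validation, and \citet{kim2023black} show that stability is hard to certify by black-box tests. These results concern the assessment of a given algorithm. In our problem the method may abandon the given algorithm and output any sets whose coverage it can guarantee. We are not aware of an earlier lower bound on the additional sample size that such a method needs.

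\section{Theoretical results}

Define $m^*=m^*(n,\alpha,\eps,\delta)$ to be the smallest integer $m\geq0$ with the following property. For every full conformal method $\Cf$ on $n$ points with nominal level at most $\alpha$ (for any $\Xcal$, $\Ycal$, $r$, and symmetric $\alg$), there is an $(\alpha+\eps,\delta)$-valid method $\Ch$ on $n+m$ points such that
\[\E[\ell_P(\Ch)]\leq\E[\ell_P(\Cf)]\quad\textnormal{for every $P$}.\]
Our main result compares $m^*$ with the holdout size $\log(1/\delta)/\kappa$ given by~\eqref{eqn:split}.

\begin{theorem}\label{thm:main}
Let $0<\alpha<\alpha+\eps<1$ and $\delta\in(0,1)$.
\begin{enumerate}
\item[(a)] For every $n$, we have $m^*\leq\lceil\log(1/\delta)/\kappa\rceil$.
\item[(b)] There is a universal constant $c>0$ such that, if $\alpha\leq1/4$, $\delta\leq\eps\leq c\alpha$, and $n\kappa\geq1/c$, then
\[m^*\geq c\cdot\frac{\log(1/\delta)}{\kappa}.\]
\item[(c)] Along any sequence of parameters with $\alpha\leq1/4$, $\eps\leq\alpha/2$, $\delta=o(\eps)$, $n\kappa\to\infty$, and $n\kappa=o(\log^2(1/\delta))$,
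\[m^*=(1+o(1))\cdot\frac{\log(1/\delta)}{\kappa}.\]
\end{enumerate}
\end{theorem}

\noindent A standard two-point argument would bound only the total sample size $n+m$, and says nothing once $n$ is large. Part (b) bounds $m$ itself, with no upper limit on $n$. For example, take $\eps=B\sqrt{\alpha\log(1/\delta)/n}$ for a constant $B$, which is the accuracy we could hope for if all the data could be used for calibration. Then (b) and~\eqref{eqn:kappa} give $m^*\geq cn/B^2$. With $\alpha$ fixed and $\delta=1/n$, say, this case is also covered by (c).

Parts (a), (b), and (c) follow directly from Theorems~\ref{thm:upper},~\ref{thm:lower}, and~\ref{thm:sharp} below. All proofs appear in Section~\ref{sec:proofs}.

We begin with the upper bound. Given $n+m$ training points, the {\em subsampled} version of $\Cf$ draws a new uniformly random subset of $n$ training points for each test point, and returns the set that $\Cf$ produces from this subset.

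\begin{theorem}\label{thm:upper}
Let $\Cf$ be any deterministic symmetric method satisfying~\eqref{eqn:exch}, and let $\Ch$ be its subsampled version on $n+m$ points, $m\geq1$. For every $P$, the two methods have the same marginal coverage and the same expected length, and for all $\beta\in(\alpha,1)$,
\[\PP{\alpha_P(\Ch)\geq\beta}\leq e^{-m\cdot\kl(\alpha\|\beta)}.\]
In particular, $\alpha_P(\Ch)\leq\alpha+\sqrt{\log(1/\delta)/(2m)}$ with probability at least $1-\delta$.
\end{theorem}

\noindent This is exactly the bound~\eqref{eqn:split}, although the $m$ omitted points are not used for calibration. It holds even for the algorithms constructed by \citet{bian2023training}, and it applies to the jackknife+ with $2\alpha$ in place of $\alpha$. The subset must be redrawn for each test point, since a single draw would simply reproduce $\Cf$.

For the lower bounds we use an ordinary algorithm, which predicts with the best single feature. For $x=(x^{(1)},\dots,x^{(d)})$ and a parameter $p\in(0,1)$, it returns
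\begin{equation}\label{eqn:alg}
\muh(x)=x^{(\hat\jmath)},\qquad \hat\jmath=\arg\min_{j\in[d]}\ \sum_i\One{r(Y_i,X_i^{(j)})>1-p},
\end{equation}
where $[d]=\{1,\dots,d\}$ and ties go to the smallest index. We consider two settings.
\begin{itemize}
\item {\em Circular setting:} $\Ycal=[0,1)$, $\Xcal=[0,1)^d$, and $r(y,u)=2\min\{|y-u|,1-|y-u|\}$.
\item {\em Linear setting:} $\Ycal=[0,1]$, $\Xcal=\{0,1\}^d$, $r(y,u)=|y-u|$, and $p=1/2$.
\end{itemize}
In the next three theorems, $\Cf$ is full conformal with the algorithm~\eqref{eqn:alg}, trained on the first $n$ of the $n+m$ points given to $\Ch$. We use the circular setting unless stated otherwise.

\begin{theorem}\label{thm:lower}
For each $\eta\in(0,1)$ there is $c>0$ such that the following holds. Suppose
\[\alpha\leq1/4,\quad\eps\leq c\alpha,\quad\delta\leq c,\quad n\kappa\geq1/c,\quad m\leq c\log(1/\delta)/\kappa,\]
and let $\Cf$ have nominal level $\alpha-\eps$. There are $d$ and $p$ such that, for every $(\alpha+\eps,\delta)$-valid method $\Ch$ on $n+m$ points:
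\begin{enumerate}
\item[(i)] For some $P$, with probability at least $1-\eta$, both $\alpha_P(\Cf)\leq\alpha$ and $\ell_P(\Ch)\geq\ell_P(\Cf)+3\eps$.
\item[(ii)] If $\delta\leq\eps$, then $\E[\ell_P(\Ch)]\geq\E[\ell_P(\Cf)]+3\eps$ for some $P$.
\end{enumerate}
The same holds in the linear setting, with $c$ depending also on $\alpha$.
\end{theorem}

\noindent Part (i) shows that full conformal does not owe its advantage to undercoverage. With high probability, its sets have the correct training-conditional coverage and are shorter than those of $\Ch$. The condition on $\delta$ in (ii) appears because a valid method can shorten its expected length by returning the empty set with probability $\delta$.

\begin{theorem}\label{thm:sharp}
Fix $\eta\in(0,1)$, and consider a sequence of parameters with
\[\alpha\leq1/4,\quad\eps\leq\alpha/2,\quad n\kappa\to\infty,\quad n\kappa=o(\log^2(1/\delta)),\quad m\leq(1-\eta)\log(1/\delta)/\kappa.\]
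There are choices of $d$, $p$, and a nominal level at most $\alpha$ such that, for every sequence of $(\alpha+\eps,\delta)$-valid methods $\Ch$ on $n+m$ points:
\begin{enumerate}
\item[(i)] For some $P$, with probability $1-o(1)$, both $\alpha_P(\Cf)\leq\alpha$ and $\ell_P(\Ch)\geq\ell_P(\Cf)+\eta\eps/4$.
\item[(ii)] If $\delta=o(\eps)$, then eventually $\E[\ell_P(\Ch)]\geq\E[\ell_P(\Cf)]+\eta\eps/4$ for some $P$.
\end{enumerate}
\end{theorem}

\noindent Part (i) of each of these theorems is matched by a deterministic holdout rule: keep $\Cf$ if it misses at most $\lceil m\alpha\rceil$ of the last $m$ points, and otherwise return $\Ycal$. For $\eps\leq\alpha\leq1/4$, Chernoff's inequality gives $\PP{\Bin(m,\alpha+\eps)\leq m\alpha+1}\leq3e^{-m\kappa}$, so this rule is $(\alpha+\eps,\delta)$-valid once $m\geq\log(3/\delta)/\kappa$. It keeps $\Cf$ with conditional probability at least $1/2$ whenever $\alpha_P(\Cf)\leq\alpha$.

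Finally, when very few additional points are available, the lengths can differ by an arbitrarily large factor, whatever level $\beta<1$ is requested.

\begin{theorem}\label{thm:gap}
Let $\sigma,\beta\in(0,1)$, $\eta\in(0,1/3)$, and $\delta\leq\eta^3\sigma^{m+1}/(2n)$, and let $\Cf$ have nominal level $\alpha\in[\frac1{n+1},1)$. There are $d$ and $p$ such that, for every $(\beta,\delta)$-valid method $\Ch$ on $n+m$ points, there is a $P$ under which, with probability at least $1-3\eta$,
\[\alpha_P(\Cf)\leq\alpha+\sqrt{\frac{\log(1/\eta)}{2n}},\qquad\ell_P(\Cf)\leq\sigma,\qquad\ell_P(\Ch)\geq1-\beta.\]
\end{theorem}

\noindent For instance, with $m=0$ and $\delta=n^{-2}$, full conformal can have length $O(1/n)$ while $\Ch$ does no better than a method that ignores the data.

\section{Proofs}\label{sec:proofs}

We write $N=n+m$ and $L=\log(1/\delta)$. Both sides of Theorem~\ref{thm:main} come from the same accounting, in which each additional observation supplies about $\kappa$ units of evidence and $L$ units are needed. For the upper bound, we condition on the event of poor coverage. The data remain exchangeable, so an omitted training point is missed with probability at most $\alpha$, while a new point is missed with probability at least $\beta$. Each of the $m$ omitted points must therefore be atypical.

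For the lower bounds, we start from a distribution $P_0$ under which the features are useless, so that a valid method can return short sets only after gathering $L$ units of evidence against $P_0$. We then hide informative features among many useless ones, in such a way that they first become visible near sample size $n$. Full conformal exploits them at once, but evidence against $P_0$ has only begun to accumulate. With one informative feature, the evidence at time $n$ fluctuates by about $\sqrt{n\kappa}$, and the argument works if this is small compared with $L$. To handle arbitrary $n$ we use many informative features, so that the best of them fluctuates much less.

\subsection{Proof for subsampled full conformal}

The device of bounding the probability of a symmetric event through the divergence of the conditioned law goes back to \citet{csiszar1984sanov}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
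A random subset of $n$ training points has distribution $P^n$, which proves the claims on marginal coverage and expected length.

Let $\Gcal=\{\alpha_P(\Ch)\geq\beta\}$, and assume $P^N(\Gcal)>0$. The quantity $\alpha_P(\Ch)$ is the average of $\alpha_P(\Cf)$ over all training subsets of size $n$, so it is symmetric in $Z_1,\dots,Z_N$. Hence $Q=P^N(\cdot\mid\Gcal)$ is exchangeable. Let $Q_t$ be the law of its first $t$ coordinates. By the chain rule,
\[\log\frac1{P^N(\Gcal)}=\KL(Q\|P^N)=\sum_{t=0}^{N-1}k_t,\]
where
\[k_t=\KL(Q_{t+1}\|Q_t\times P)=\E_Q\Big[\KL\big(Q(Z_{t+1}\in\cdot\mid Z_1,\dots,Z_t)\,\big\|\,P\big)\Big]\geq0.\]
By convexity of divergence, removing $Z_1$ from the conditioning cannot increase the last expression. By exchangeability, doing so yields $k_{t-1}$. Thus $k_t$ is nondecreasing in $t$, and $\log(1/P^N(\Gcal))\geq mk_n$.

Now consider the event $\{Y_{n+1}\notin\Cf(X_{n+1})\}$, where $\Cf$ is trained on $Z_1,\dots,Z_n$. Under $Q_{n+1}$, its probability is at most $\alpha$ by~\eqref{eqn:exch}. Under $Q_n\times P$, its probability is
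\[\E_Q[\alpha_P(\Cf)]=\E_Q[\alpha_P(\Ch)]\geq\beta,\]
where the equality holds by exchangeability of $Q$. The data processing inequality gives $k_n\geq\kl(\alpha\|\beta)$, which proves the tail bound. The final claim follows from Pinsker's inequality $\kl(\alpha\|\beta)\geq2(\beta-\alpha)^2$.
\end{proof}

\subsection{The construction for the lower bounds}\label{sec:construction}

Under $P_0$, let $Y,X^{(1)},\dots,X^{(d)}$ be independent and uniform on their ranges. Define
\[W_j=\One{r(Y,X^{(j)})>1-p},\qquad g_j=\frac{p-W_j}{\sqrt{p(1-p)}}.\]
In both the circular and the linear setting, $P_0$ has the following two properties.
\begin{itemize}
\item Given $X$, each $r(Y,X^{(j)})$ is uniform on $[0,1]$. In particular, $\E_{P_0}[g_j\mid X]=0$.
\item Given $Y$, the $W_j$ are i.i.d.\ Bernoulli$(p)$. In particular, the products $\prod_{j\in S}g_j$, $S\subseteq[d]$, are orthonormal in $L^2(P_0)$.
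\end{itemize}
Fix $\theta\in(0,1]$, and set $q=p(1-\theta)$ and $v=\theta^2p/(1-p)$. For $b\in\{0,1\}^d$, define $P_b$ by
\[\frac{\mathsf{d}P_b}{\mathsf{d}P_0}=\prod_{j=1}^d\big(1+b_j\sqrt v\,g_j\big).\]
We call feature $j$ {\em informative} if $b_j=1$ and {\em null} otherwise. Under $P_b$, the $W_j$ are independent, with mean $q$ for informative features and $p$ for null features. Integrating out the other features given $Y$ shows that the law of $(X^{(j)},Y)$ depends only on $b_j$, and that
\begin{equation}\label{eqn:resid}
P_b\big\{r(Y,X^{(j)})>1-u\big\}=(1-\theta b_j)u\qquad\textnormal{for $0\leq u\leq p$}.
\end{equation}

Let $W_{ij}$ and $g_{ij}$ be the values of $W_j$ and $g_j$ at $Z_i$, and define
\[T_j=\sum_{i=1}^nW_{ij},\qquad\Lambda_{j,t}=\prod_{i=1}^t\big(1+\sqrt v\,g_{ij}\big).\]
The likelihood ratio of $P_b^t$ to $P_0^t$ is then $\prod_{j:b_j=1}\Lambda_{j,t}$. If $p\leq1/2$ and $\theta\leq1/2$, we have $\Lambda_{j,n}=\Lambda(T_j)$, where
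\begin{equation}\label{eqn:Lambda}
\Lambda(t)=\Big(\frac{1-q}{1-p}\Big)^ne^{-ht},\qquad h=\log\frac{1-q}{(1-p)(1-\theta)}\in(0,3\theta].
\end{equation}

In each proof we draw $b$ from a prior and then draw $\Dcal_N\sim P_b^N$. Unless marked otherwise, $\mathbb{P}$ and $\E$ refer to this joint law. It suffices to prove each claim on average over $b$, since it then holds for at least one $P=P_b$.

For any trained method $C$, define $a(C)=\alpha_{P_0}(C)$. Since $Y$ is uniform and independent of $X$ under $P_0$, we also have $a(C)=1-\ell_{P_0}(C)$. A $(\beta,\delta)$-valid method must satisfy
\begin{equation}\label{eqn:null}
P_0^N\big\{a(\Ch)>\beta\big\}\leq\delta.
\end{equation}

Next we describe the output of full conformal at a nominal level $\alpha'\geq\frac1{n+1}$. Say that feature $j$ is a {\em clear winner} if $T_k\geq T_j+2$ for all $k\neq j$. In this case~\eqref{eqn:alg} selects $j$ whichever point is added to $\Dcal_n$, and so
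\begin{equation}\label{eqn:winner}
\Cf(x)=\big\{y:r(y,x^{(j)})\leq\widehat Q_j\big\},
\end{equation}
where $\widehat Q_j$ is the $\lceil(1-\alpha')(n+1)\rceil$-th smallest of $r(Y_i,X_i^{(j)})$, $i\in[n]$. This set has length $\widehat Q_j$ for every $x$. Put $U_j=(1-\theta)(1-\widehat Q_j)$.

\begin{lemma}\label{lem:quantile}
Suppose $\alpha\leq q$ and $\alpha'=\alpha(1-\zeta)$, where $\zeta\leq1/2$ and $\zeta n\alpha\geq4$. If $b_j=1$, then under $P_b^n$ we have $U_j\in[\alpha(1-2\zeta),\alpha]$ with probability at least $1-2e^{-\zeta^2n\alpha/12}$.
\end{lemma}

\begin{proof}
Let $k=n-\lceil(1-\alpha')(n+1)\rceil$, so that $n\alpha'-2\leq k\leq n\alpha'$. For $t\in[0,\alpha]$, we have $U_j\geq t$ exactly when at most $k$ residuals exceed $1-t/(1-\theta)$. By~\eqref{eqn:resid}, the number of such residuals is $\Bin(n,t)$. For $t=\alpha$ its mean is at least $k+\zeta n\alpha$, and for $t=\alpha(1-2\zeta)$ its mean is at most $k-\zeta n\alpha/2$. By Bernstein's inequality, a binomial variable with mean at most $n\alpha$ deviates from its mean by $x\leq n\alpha$ or more in a given direction with probability at most $e^{-x^2/(3n\alpha)}$. Take $x=\zeta n\alpha/2$.
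\end{proof}

In the setting of this lemma, let $\Ecal$ be the event that some informative feature $j$ is a clear winner and has $U_j\in[\alpha(1-2\zeta),\alpha]$. By~\eqref{eqn:resid} and~\eqref{eqn:winner}, on $\Ecal$ we have
\begin{equation}\label{eqn:onE}
\alpha(1-2\zeta)\leq\alpha_{P_b}(\Cf)\leq\alpha,\qquad1-\ell_{P_b}(\Cf)=a(\Cf)=\frac{\alpha_{P_b}(\Cf)}{1-\theta}.
\end{equation}
Also, the residuals of each feature are almost surely distinct, so
\begin{equation}\label{eqn:marginal}
\alpha'-\tfrac1{n+1}\leq\E[\alpha_{P_b}(\Cf)]\leq\alpha'.
\end{equation}

\subsection{Proofs using one informative feature}

In this subsection there is exactly one informative feature $J$, chosen uniformly from $[d]$. The calculations resemble the random coding argument in information theory, and the noiseless case is similar in spirit to the nearly orthogonal families of \citet{gastpar2024algorithms}.

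Since $\E_{P_0}[g_j\mid X]=0$, the law of $X$ is the same under $P_b$ and $P_0$. Therefore
\begin{equation}\label{eqn:samelength}
\ell_{P_b}(C)=1-a(C)\quad\textnormal{for every method $C$}.
\end{equation}
For any $(\beta,\delta)$-valid $\Ch$ and any $z>0$,
\[\PP{a(\Ch)>\beta,\ \Lambda_{J,N}\leq z}=\E_{P_0^N}\Big[\One{a(\Ch)>\beta}\cdot\frac1d\sum_{j=1}^d\Lambda_{j,N}\One{\Lambda_{j,N}\leq z}\Big].\]
Under $P_0^N$ the summands are independent, with means at most $1$ and second moments at most $z$. By~\eqref{eqn:null} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eqn:transfer}
\PP{a(\Ch)>\beta}\leq\PP{\Lambda_{J,N}>z}+\sqrt{\delta(1+z/d)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take $p=1-\sigma$, $\theta=1$, and $d=\lceil\eta\sigma^{1-n}/n\rceil$. Then $T_J=0$ and $\widehat Q_J\leq\sigma$. Each null feature has $T_k\leq1$ with probability at most $n\sigma^{n-1}$, so $J$ is a clear winner with probability at least $1-\eta$. In that case, by~\eqref{eqn:winner}, $\Cf$ has length at most $\sigma$ and coincides with split conformal for the fixed predictor $x^{(J)}$, calibrated on $n$ points. By~\eqref{eqn:split} and Pinsker's inequality, the latter method satisfies the stated miscoverage bound with probability at least $1-\eta$.

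Finally, apply~\eqref{eqn:transfer} with $z=\sigma^{-N}$, which is the value of $\Lambda_{J,N}$. This gives
\[\PP{a(\Ch)>\beta}\leq\sqrt{2\delta n\sigma^{-m-1}/\eta}\leq\eta,\]
and~\eqref{eqn:samelength} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\beta=\alpha+\eps$, $p=\beta+\eta\eps/3$, and $\theta=1-\alpha/p$. Then $q=\alpha$, $p\leq1/2$, $\theta\leq1/2$, and $\theta=O(\eps/\alpha)$. Set $\kappa'=\kl(\alpha\|p)$. Since $t(1-t)$ increases on $[0,1/2]$, rescaling the integral formula for $\kl$ gives $\kappa\leq\kappa'\leq(1+\eta/3)^2\kappa\leq(1+\eta)\kappa$. Hence
\[m\kappa'\leq(1-\eta^2)L.\]
The assumptions imply $L\to\infty$, and they allow us to choose $\Delta$ with $\sqrt{n\kappa}=o(\Delta)$ and $\Delta=o(\min\{n\kappa,L\})$. Take
\[d=\lceil e^{n\kappa'-2\Delta}\rceil,\qquad\zeta=(\eps/\alpha)(n\kappa)^{-1/4},\qquad\alpha'=\alpha(1-\zeta).\]

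The variable $\log\Lambda_{J,t}$ has mean $t\kappa'$ and variance $t\alpha(1-\alpha)h^2=O(t\kappa)$. By Chebyshev's inequality, $\Lambda_{J,n}\geq e^{n\kappa'-\Delta}$ with probability $1-o(1)$. For a null feature, $\Lambda_{k,n}$ has mean $1$. So the probability that any null feature has $\Lambda_{k,n}\geq e^{n\kappa'-\Delta-2h}$ is at most $e^{2h-\Delta}=o(1)$. By~\eqref{eqn:Lambda}, $J$ is a clear winner with probability $1-o(1)$. Since $\zeta^2n\alpha\geq\sqrt{n\kappa}\to\infty$, Lemma~\ref{lem:quantile} gives $\mathbb{P}(\Ecal)=1-o(1)$. On $\Ecal$, by~\eqref{eqn:onE},
\[a(\Cf)\geq p(1-2\zeta)=\beta+\eta\eps/3-o(\eps).\]

Next let $z=d\,e^{(1-\eta^2/2)L}$. Then $\log z-N\kappa'\geq\eta^2L/2-2\Delta$, while $\log\Lambda_{J,N}$ has variance $O(n\kappa+L)=o(L^2)$. Thus $\PP{\Lambda_{J,N}>z}=o(1)$, and~\eqref{eqn:transfer} gives $\mathbb{P}\{a(\Ch)>\beta\}=o(1)$. Together with~\eqref{eqn:samelength}, this proves (i).

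For (ii), note that $1-\theta\leq\mathsf{d}P_b/\mathsf{d}P_0\leq1+\theta$. When $\alpha_{P_b}(\Ch)\leq\beta$, which has probability at least $1-\delta$, we therefore have $a(\Ch)\leq\beta/(1-\theta)=\beta+O(\eps)$. It follows that
\[\E[a(\Ch)]\leq\beta+O(\eps)\cdot\PP{a(\Ch)>\beta}+\delta=\beta+o(\eps).\]
For full conformal, write $\widetilde\alpha=\alpha_{P_b}(\Cf)$. By~\eqref{eqn:marginal} and $n\eps\to\infty$, we have $\E[\widetilde\alpha]=\alpha-o(\eps)$. By~\eqref{eqn:onE}, it follows that $\E[\widetilde\alpha\mathbbm{1}_{\Ecal^c}]=o(\alpha)$. On $\Ecal$ we have $a(\Cf)-\widetilde\alpha=\theta a(\Cf)\geq(p-\alpha)(1-2\zeta)$, and on $\Ecal^c$ we have $a(\Cf)-\widetilde\alpha\geq-\theta\widetilde\alpha$. Hence
\[\E[a(\Cf)]\geq\alpha-o(\eps)+(1-o(1))(p-\alpha)-\theta\cdot o(\alpha)=\beta+\eta\eps/3-o(\eps).\]
Now (ii) follows from~\eqref{eqn:samelength}.
\end{proof}

\subsection{Proof using many informative features}

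We turn to Theorem~\ref{thm:lower}. Set
\[\beta=\alpha+\eps,\qquad\theta=8\eps/\alpha,\qquad\zeta=\eps/\alpha,\qquad\mu=nq,\]
with $p=2\alpha$ in the circular setting and $p=1/2$ in the linear setting. In the linear setting, all constants below may depend on $\alpha$. We first fix a constant $\lambda\geq1$ and then take $c$ small. The notation $o(\cdot)$ refers to $c\to0$ with $\lambda$ fixed, uniformly over all methods and all parameters allowed by the theorem. By~\eqref{eqn:kappa},
\begin{equation}\label{eqn:regime}
\begin{gathered}
\theta=o(1),\qquad v\asymp\eps^2/\alpha=o(\eps),\qquad\theta^2\mu\asymp n\eps^2/\alpha\to\infty,\\
L\to\infty,\qquad mv=o(L).
\end{gathered}
\end{equation}
In particular, the conditions of Lemma~\ref{lem:quantile} and of~\eqref{eqn:Lambda} hold for small $c$.

We take $b_1,\dots,b_d$ to be i.i.d.\ Bernoulli$(\pi)$. Priors of this type are familiar from sparse signal detection \citep{ingster1997some,donoho2004higher}. Let $M$ be the resulting marginal law of $\Dcal_N$. Since the likelihood factorizes, the $b_j$ are independent given $\Dcal_N$, with posterior odds and posterior means
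\[O_j=\frac{\pi}{1-\pi}\Lambda_{j,N},\qquad w_j=\frac{O_j}{1+O_j}.\]
Define $H=1+\sum_jw_j^2$, which we can think of as the number of features that the data reveal to be informative. The first lemma tunes the prior so that $n$ points suffice for full conformal, while $n+m$ points still carry little evidence against $P_0$.

\begin{lemma}\label{lem:prior}
For small enough $c$, there are $d$ and $\pi\in(0,1)$ such that
\[\mathbb{P}(\Ecal^c)\leq e^{-\lambda}+o(1),\qquad\KL(M\|P_0^N)=o(L),\qquad\E[H^2]\leq(32\lambda)^2.\]
\end{lemma}

With many informative features, the law of $X$ under $P_b$ may be far from uniform, and~\eqref{eqn:samelength} fails. The second lemma shows that a method can barely exploit this, because it has identified so few of these features. We write $P\psi$ for $\int\psi\,\mathsf{d}P$.

\begin{lemma}\label{lem:posterior}
Let $\psi:\Xcal\times\Ycal\to[0,1]$ be determined by the training data. On the event $\{2vH\leq1\}$,
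\[\E\big[(P_b\psi-P_0\psi)^2\mid\Dcal_N\big]\leq e\,(2vH)^k\,P_0\psi,\]
where $k=1$ in general, and $k=2$ if $\psi(x,y)$ does not depend on $y$.
\end{lemma}

We first show how the two lemmas imply the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $C$ be any method based on $\Dcal_N$. Let $\psi(x,y)$ be the probability that $y\notin C(x)$, taken over any test-time randomness, and let $\bar\psi(x)=\int_\Ycal\psi(x,y)\,\mathsf{d}y$. Then
\[\alpha_{P_b}(C)=P_b\psi,\qquad1-\ell_{P_b}(C)=P_b\bar\psi,\qquad a(C)=P_0\psi=P_0\bar\psi.\]
Lemma~\ref{lem:posterior} with $k=2$ bounds the conditional mean of $|P_b\bar\psi-P_0\bar\psi|$ by $4vH$, and this bound is trivial when $2vH>1$. Therefore
\begin{equation}\label{eqn:length}
\E\big|1-\ell_{P_b}(C)-a(C)\big|\leq4v\,\E[H]=o(\eps).
\end{equation}
Next, $\PP{2vH>1}\leq2v\E[H]=o(\eps)$. For any event $\Gcal$, which may depend on $b$, Lemma~\ref{lem:posterior} with $k=1$ and repeated use of the Cauchy--Schwarz inequality give
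\begin{align}
\E\big[|\alpha_{P_b}(C)-a(C)|\mathbbm{1}_\Gcal\big]
&\leq\E\sqrt{2evH\,a(C)\,\mathbb{P}(\Gcal\mid\Dcal_N)}+o(\eps)\notag\\
&\leq\sqrt{2ev\,\E[a(C)]\,\E[H\mathbbm{1}_\Gcal]}+o(\eps)\notag\\
&\leq K\eps\sqrt{\lambda\,\E[a(C)]/\alpha}\cdot\mathbb{P}(\Gcal)^{1/4}+o(\eps),\label{eqn:cover}
\end{align}
where the constant $K$ does not depend on $\lambda$ or $c$. Choose $\lambda$ so large that
\[2e^{-\lambda}\leq\eta/2,\qquad16e^{-\lambda}+K\sqrt{2\lambda}\,(2e^{-\lambda})^{1/4}\leq1/2,\]
and take $c$ small enough that $\mathbb{P}(\Ecal^c)\leq2e^{-\lambda}$.

Let $\Gcal_0=\{a(\Ch)>\beta\}$. By data processing and~\eqref{eqn:null}, $\KL(M\|P_0^N)\geq L\cdot\mathbb{P}(\Gcal_0)-\log2$. Lemma~\ref{lem:prior} thus gives $\mathbb{P}(\Gcal_0)=o(1)$. Combining this with~\eqref{eqn:length} and Markov's inequality, we obtain $\ell_{P_b}(\Ch)\geq1-\alpha-2\eps$ with probability $1-o(1)$. Meanwhile, on $\Ecal$,~\eqref{eqn:onE} gives $\alpha_{P_b}(\Cf)\leq\alpha$ and
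\[1-\ell_{P_b}(\Cf)=a(\Cf)\geq(\alpha-2\eps)(1+\theta)\geq\alpha+5\eps.\]
This proves (i).

Now suppose $\delta\leq\eps$. Both $C=\Ch$ and $C=\Cf$ have $\E[\alpha_{P_b}(C)]\leq\alpha+2\eps$. Since $\eps=o(\alpha)$, applying~\eqref{eqn:cover} with $\Gcal$ equal to the whole space shows that both have $\E[a(C)]\leq2\alpha$ for small $c$. Applying~\eqref{eqn:cover} to $\Ch$ and $\Gcal_0$ then gives
\[\E[a(\Ch)]\leq\beta+\E\big[(\alpha_{P_b}(\Ch)-\beta)_+\big]+\E\big[|\alpha_{P_b}(\Ch)-a(\Ch)|\mathbbm{1}_{\Gcal_0}\big]\leq\alpha+2\eps+o(\eps).\]
On $\Ecal$ we have $a(\Cf)-\alpha_{P_b}(\Cf)=\theta a(\Cf)\geq8\eps$. Using~\eqref{eqn:marginal}, and applying~\eqref{eqn:cover} to $\Cf$ and $\Ecal^c$, we get
\begin{align*}
\E[a(\Cf)]&\geq\alpha-\eps-\tfrac1{n+1}+8\eps(1-2e^{-\lambda})-K\eps\sqrt{2\lambda}\,(2e^{-\lambda})^{1/4}-o(\eps)\\
&\geq\alpha+6\eps,
\end{align*}
since $1/n=o(\eps)$. By~\eqref{eqn:length}, $\E[\ell_{P_b}(\Ch)]-\E[\ell_{P_b}(\Cf)]\geq4\eps-o(\eps)$, which proves (ii).
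\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:prior}]
Let $f$ and $F$ be the mass function and distribution function of $\Bin(n,q)$, which is the law of $T_j$ for an informative feature. Define
\[\rho=\frac1{mv+\sqrt L},\qquad s=\rho h.\]
By~\eqref{eqn:regime}, we have $\rho=o(1)$, $1/\rho=o(L)$, $\rho mv\leq1$, and $s=o(\theta)$. Assume $c$ is small enough that $\rho\leq1/2$. Let $\tau\in\{0,\dots,n\}$ maximize $F(t)e^{-st}$. Then
\begin{equation}\label{eqn:envelope}
F(t)\leq F(\tau)e^{s(t-\tau)}\quad\textnormal{for all $t\in\R$}.
\end{equation}
Choose $\pi$ and $d$ by
\[\frac\pi{1-\pi}=\frac{e^{1/\rho}}{\Lambda(\tau)},\qquad d=\left\lceil\frac\lambda{\pi F(\tau)}\right\rceil,\]
so that $\lambda\leq d\pi F(\tau)\leq2\lambda$.

\paragraph{Step 1: the posterior odds.}
By~\eqref{eqn:Lambda}, $O_j=e^{1/\rho}e^{-h(T_j-\tau)}\Lambda'_j$, where $\Lambda'_j=\Lambda_{j,N}/\Lambda_{j,n}$. Given $b_j=1$, the factor $\Lambda'_j$ is independent of $T_j$ and has mean $(1+v)^m$. By Jensen's inequality, its $\rho$-th moment is at most $e^{\rho mv}\leq e$. For $z>0$, the event $O_j\geq z$ is the same as $T_j\leq\tau+h^{-1}\log(e^{1/\rho}\Lambda'_j/z)$. Conditioning on $\Lambda'_j$ and using~\eqref{eqn:envelope}, we find
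\begin{equation}\label{eqn:odds}
d\pi\cdot\PP{O_j\geq z\mid b_j=1}\leq d\pi F(\tau)\cdot e\,z^{-\rho}\,\E\big[(\Lambda'_j)^\rho\mid b_j=1\big]\leq15\lambda z^{-\rho}.
\end{equation}

\paragraph{Step 2: the bounds on the divergence and on $H$.}
We have
\[\KL(M\|P_0^N)=\sum_{j=1}^d\E\big[\log(1-\pi+\pi\Lambda_{j,N})\big].\]
Given $b_j=0$, the variable $\Lambda_{j,N}$ has mean $1$, so the logarithm has nonpositive mean. Given $b_j=1$, we bound the logarithm by $\log(1+O_j)$. By~\eqref{eqn:odds},
\[\KL(M\|P_0^N)\leq15\lambda\int_0^\infty\frac{z^{-\rho}}{1+z}\,\mathsf{d}z\leq15\lambda\Big(\frac1{1-\rho}+\frac1\rho\Big)=o(L).\]
Next, $\E[w_j^2]=\E[b_jw_j]$ and $w_j\leq\min\{1,O_j\}$, so~\eqref{eqn:odds} also gives
\[\sum_{j=1}^d\E[w_j^2]\leq15\lambda\int_0^1z^{-\rho}\,\mathsf{d}z\leq30\lambda.\]
Each $w_j\in[0,1]$ is a function of the column $(W_{ij})_{i\leq N}$, and these columns are independent under $M$. Hence $\mathrm{Var}(H)\leq30\lambda$, and $\E[H^2]\leq(31\lambda)^2+30\lambda\leq(32\lambda)^2$.

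\paragraph{Step 3: no informative feature is very atypical.}
We first bound the expected number $d\pi$ of informative features. The median of a binomial distribution is at most the ceiling of its mean \citep{kaas1980mean}, so $F(\lceil\mu\rceil)\geq1/2$. If $\tau\geq\mu$, then $F(\tau)\geq1/2$. Otherwise, put $x=\mu-\tau$. Applying~\eqref{eqn:envelope} at $t=\lceil\mu\rceil$, along with Chernoff's inequality, gives
\[\tfrac12e^{-s(x+1)}\leq F(\tau)\leq e^{-x^2/(2\mu)}.\]
These inequalities force $x\leq2s\mu+2\sqrt\mu$. In either case, $\log(1/F(\tau))=O(1+s^2\mu)=o(\theta^2\mu)$, and therefore
\[d\pi\leq2\lambda/F(\tau)=e^{o(\theta^2\mu)}.\]
An informative feature has $T_j<(1-\theta)\mu$ with probability at most $e^{-\theta^2\mu/2}$. By Lemma~\ref{lem:quantile}, it has $U_j\notin[\alpha-2\eps,\alpha]$ with probability at most $2e^{-n\eps^2/(12\alpha)}$. By~\eqref{eqn:regime} and a union bound, with probability $1-o(1)$,
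\begin{equation}\label{eqn:typical}
T_j\geq(1-\theta)\mu\quad\textnormal{and}\quad U_j\in[\alpha-2\eps,\alpha]\quad\textnormal{for every informative $j$}.
\end{equation}

\paragraph{Step 4: there is a clear winner.}
The probability that no informative feature has $T_j\leq\tau$ is $(1-\pi F(\tau))^d\leq e^{-\lambda}$. For a null feature, $T_j$ has mass function $f(t)/\Lambda(t)$. Thus the expected number of null features with $T_j\leq\tau+1$ is at most
\[\frac{d(1-\pi)F(\tau+1)}{\Lambda(\tau+1)}=d\pi F(\tau+1)e^{h-1/\rho}\leq2\lambda e^{s+h-1/\rho}=o(1).\]

We must also exclude near ties between informative features. For an integer $u$ with $(1-2\theta)\mu\leq u\leq n$, since $q\leq1/2$ and $2/n\leq\theta$ for small $c$,
\[\frac{f(u-1)}{f(u)}=\frac{u(1-q)}{(n-u+1)q}\geq\frac{1-2\theta}{1+2\theta+2/n}\geq1-5\theta.\]
For small $c$ we also have $1/(10\theta)\leq\theta\mu$. So for any integer $t\geq(1-\theta)\mu$, we get $f(t-i)\geq f(t)/2$ for all integers $0\leq i\leq1/(10\theta)$. Summing over $i$ gives $f(t)\leq20\theta F(t)$. The expected number of pairs of distinct informative features $(j,k)$ with $(1-\theta)\mu\leq T_j\leq\tau$ and $T_k\in\{T_j,T_j+1\}$ is therefore at most
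\[(d\pi)^2F(\tau)\cdot40\theta F(\tau+1)\leq160\lambda^2e^s\theta=o(1).\]

Outside an event of probability $e^{-\lambda}+o(1)$, then,~\eqref{eqn:typical} holds, the smallest count $T_j$ is at most $\tau$ and belongs to an informative feature, and every other count is at least $T_j+2$. Together these imply $\Ecal$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:posterior}]
Condition on the training data. For $S\subseteq[d]$, let $\psi_S=P_0\big(\psi\prod_{j\in S}g_j\big)$. By Bessel's inequality, $\sum_S\psi_S^2\leq P_0\psi^2\leq P_0\psi$. If $\psi$ does not depend on $y$, then $\psi_S=0$ for $|S|=1$, because $\E_{P_0}[g_j\mid X]=0$. Expanding the density of $P_b$ gives
\[P_b\psi-P_0\psi=\sum_{|S|\geq k}\psi_S\prod_{j\in S}(\sqrt v\,b_j)=\sum_{S\subseteq[d]}u_S\prod_{j\in S}\frac{b_j}{\sqrt{2H}},\]
where $u_S=(2vH)^{|S|/2}\psi_S\One{|S|\geq k}$. Since $2vH\leq1$, we have $\|u\|_2^2\leq(2vH)^kP_0\psi$. The $b_j$ are conditionally independent, so the conditional second moment of this sum is
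\[u^\top(\Sigma_1\otimes\dots\otimes\Sigma_d)\,u,\qquad\Sigma_j=\begin{pmatrix}1&w_j/\sqrt{2H}\\w_j/\sqrt{2H}&w_j/(2H)\end{pmatrix}.\]
For real $t_1,t_2$ we have $2t_1t_2w_j/\sqrt{2H}\leq t_1^2w_j^2/H+t_2^2/2$. Since also $w_j/(2H)\leq1/2$, the positive semidefinite matrix $\Sigma_j$ has operator norm at most $1+w_j^2/H$. The tensor product therefore has operator norm at most $\exp(\sum_jw_j^2/H)\leq e$, which completes the proof.
\end{proof}

\section{Conclusion}

Distribution-free training-conditional coverage has a sample cost that marginal coverage does not. In the worst case, every method needs on the order of $\log(1/\delta)/\kappa$ additional observations to keep up with full conformal prediction, and subsampling shows that this many always suffice.

Two questions remain open. First, we have determined the leading constant only when $n\kappa=o(\log^2(1/\delta))$, and for larger $n$ our bounds differ by a universal factor. Second, the method in Theorem~\ref{thm:upper} randomizes at test time, and we do not know whether a deterministic method can match its expected length at the same cost. We also note that our lower bounds use a number of features that is exponential in $n\kappa$. They do not rule out a smaller cost for restricted classes of algorithms.

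\subsection{The role of algorithmic stability}
The counterexamples of \citet{bian2023training} rely on extremely unstable algorithms. In our examples, by contrast, there is a clear winner with high probability, and then adding or deleting any single point leaves the fitted model unchanged. Full conformal has good training-conditional coverage on these distributions, in line with the results of \citet{liang2025algorithmic} and \citet{amann2025conditional}. The cost arises because a distribution-free method must also be valid under $P_0$, and the data do not yet rule out $P_0$ at confidence $1-\delta$. Thus, even when the algorithm is stable in this sense at the true distribution, a guarantee that does not assume stability can still cost as much as a holdout set.

\end{document}
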